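\documentclass[reqno,tbtags,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dn}{dn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
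\newtheorem{lem}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mbc}{Modified Bellows Conjecture}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Modified Bellows Conjecture in spheres of all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Modified Bellows Conjecture asserts that the volume of a flexible polyhedron in the sphere~$\bS^n$, $n\ge3$, can be made constant by replacing some of its vertices with their antipodes. It is known to fail for $n=3$. We disprove it in every dimension $n\ge4$. Our counterexamples are self-intersecting closed manifolds assembled from flexible cross-polytopes; in~$\bS^4$ we obtain a sphere with $17$ vertices. We also show that, in contrast to the three-dimensional case, one cross-polytope is never enough: for $n\ge4$ the conjecture holds for every irreducible essential flex of a cross-polytope.
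\end{abstract}

\maketitle

\section{Introduction}

A polyhedral surface is called \textit{flexible} if it can change its shape while each of its faces stays congruent to itself. The first such surfaces were the self-intersecting octahedra found by Bricard~\cite{Bri97} in 1897. Eighty years later Connelly~\cite{Con77} gave an embedded example. The \textit{Bellows Conjecture}~\cite{Con78} says that the volume bounded by a flexible polyhedron does not vary. Sabitov~\cite{Sab96} proved this in Euclidean three-space. Gaifullin proved it in all Euclidean spaces of higher dimension~\cite{Gai14a}, \cite{Gai14b}, for bounded polyhedra in odd-dimensional Lobachevsky spaces~\cite{Gai15b}, and for polyhedra with sufficiently short edges in all spaces of constant curvature of dimension at least three~\cite{Gai17}.

In spheres the Bellows Conjecture is false. Alexandrov~\cite{Ale97} found a counterexample in~$\bS^3$, and Gaifullin~\cite{Gai15a} found embedded counterexamples in all dimensions. However, a spherical flexible polyhedron never comes alone. If some of its vertices are replaced with their antipodes, then the new edge lengths are again constant, so we get another flexible polyhedron. For each of the examples just mentioned, one of the polyhedra obtained in this way has constant volume. This led Gaifullin~\cite{Gai15a} to the following conjecture.

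\begin{mbc}
For every flex of a polyhedron in~$\bS^n$, $n\ge 3$, there is a set of vertices whose replacement with their antipodes gives a flex with constant generalized volume.
\end{mbc}

He proved it in~\cite{Gai15a} for flexible cross-polytopes of the simplest type. In 2025 he showed~\cite{Gai25} that it fails for $n=3$, the counterexamples being the so-called exotic flexible octahedra. To our knowledge, the conjecture has remained open for every $n\ge4$. The usual way of raising the dimension, suspension, is of no use here. Indeed, after one pole is replaced with its antipode, a suspension turns into a twice covered cone, whose volume is zero.

In this paper we disprove the conjecture in all the remaining dimensions (Theorem~\ref{theorem_main}). One might expect the higher-dimensional exotic cross-polytopes of~\cite{Gai14c} to be counterexamples. They are not: we prove that for $n\ge4$ the conjecture holds for all irreducible essential flexes of cross-polytopes (Theorem~\ref{theorem_cross}). Thus the three-dimensional counterexample has no direct analogue, and a different mechanism is needed.

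We start from the idea on which Gaifullin's classification of flexible cross-polytopes~\cite{Gai14c} is based. The tangents of the halves of the dihedral angles satisfy pairwise biquadratic relations. One first solves these relations in rational or elliptic functions, and then recovers the polyhedron from a Gram matrix. When the tangents are proportional to each other, the Gram matrix may be chosen freely. We choose it so that its inverse is tridiagonal. Then each pair of opposite vertices moves along a fixed great circle, and its motion depends on only three consecutive parameters. Consequently, a large number of cross-polytopes can flex simultaneously while sharing pairs of vertices. A choice of antipodes colours the shared pairs in two colours, and a Ramsey-type argument shows that every colouring leaves some cross-polytope with non-constant volume. The positive result for a single cross-polytope rests on the elliptic parametrization from~\cite{Gai14c}.

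Several further ingredients are borrowed. The cross-ratio parametrization of tridiagonal Gram matrices belongs to the theory of orthoschemes, see~\cite{Cox36},~\cite{Rud23}. The computation of volumes from linear relations among the volumes of codimension~$2$ faces follows~\cite{Gai15a}, and our treatment of the two extreme pairs of vertices is modelled on the geometric description of exotic octahedra in~\cite{Gai25}. The use of a flexible cross-polytope in place of a hinge goes back to Connelly~\cite{Con77}. The study of the poles of dihedral angles in Section~\ref{section_cross} is close to~\cite{Gai15b}, \cite{GaIg}, and~\cite{GGLS}.

Section~\ref{section_def} contains definitions. In Sections~\ref{section_chain} and~\ref{section_vol} we construct the cross-polytopes that serve as building blocks and compute their volumes. Section~\ref{section_four} gives an explicit counterexample in~$\bS^4$. In Section~\ref{section_main} we deduce the main theorem from two lemmas, which are proved in Section~\ref{section_exist}. Arbitrary flexible cross-polytopes are treated in Section~\ref{section_cross}. We end with two problems in Section~\ref{section_concl}.

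\section{Polyhedra and their antipodal modifications}\label{section_def}

We regard $\bS^n$, $n\ge3$, as the unit sphere in~$\R^{n+1}$ and denote its volume by~$\omega_n$. Recall that $(n-1)\omega_n=2\pi\omega_{n-2}$.

\begin{defin}
Let $K$ be an oriented $(n-1)$-dimensional simplicial pseudo-manifold. A \textit{polyhedron}~$P$ of combinatorial type~$K$ assigns a point of~$\bS^n$ to each vertex of~$K$ so that the vertices of every simplex go to linearly independent vectors. The spherical simplices they span are the \textit{faces} of~$P$. Faces of dimensions $n-1$ and $n-2$ are called \textit{facets} and \textit{ridges} respectively. A \textit{flex} is a continuous family~$P(s)$ with constant edge lengths that is not induced by isometries of~$\bS^n$. Given signs $\eps(\bv)=\pm1$ at the vertices, we denote by~$P^{\eps}$ the polyhedron with vertices~$\eps(\bv)\bv$ and call it a \textit{modification} of~$P$.
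\end{defin}

It is customary to exclude polyhedra that consist of two parts rotating around a common plane of codimension~$2$. We shall check a stronger condition. A \textit{flat cycle} is a non-empty set of ridges that forms a cycle modulo~$2$ and lies in one great $(n-2)$-sphere. We call a polyhedron \textit{non-degenerate} if it has no flat cycles. This property is open and is inherited by modifications.

The \textit{generalized volume} $\CV(P)\in\R/\omega_n\mathbb{Z}$ is the sum of the oriented volumes of the cones over the facets with a common generic apex. It does not depend on the apex and is additive with respect to sums of cycles. In particular, it is additive under connected sums along facets. Let $V_F$ be the volume of a ridge~$F$, and let $\varphi_F$ be the oriented dihedral angle at~$F$. Schl\"afli's formula, which is valid for self-intersecting polyhedra (see~\cite[Sect.~2]{GaIg}), reads
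\begin{equation}\label{eq_Schl}
(n-1)\,d\CV=\sum_FV_F\,d\varphi_F.
\end{equation}

A \textit{cross-polytope} has $n$ \textit{pairs} of vertices $\{\ba_j,\bb_j\}$. Its facets are the simplices $[\bu_1\ldots\bu_n]$ with $\bu_j\in\{\ba_j,\bb_j\}$. For a face~$F$ we put $\eta(F)=(-1)^k$, where $k$ is the number of vertices~$\bb_j$ in~$F$. The signs~$\eta$ of the facets give an orientation. The ridges that omit the $j$th pair form an $(n-2)$-sphere~$Z_j$, the $j$th \textit{equator}. Let $F$ be a ridge of~$Z_j$, with vertices listed in the order of their indices. Orient the plane~$F^{\bot}$ so that the vertices of~$F$ followed by a positive basis of~$F^{\bot}$ form a positive basis of~$\R^{n+1}$. Then
\begin{equation}\label{eq_angle}
\varphi_F=\pm\,\eta(F)\,\angle(\ba_j^{\bot},\bb_j^{\bot}),
\end{equation}
where $\ba_j^{\bot},\bb_j^{\bot}$ are the projections to~$F^{\bot}$, and the sign~$\pm$ is the same for all ridges of~$Z_j$.

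Suppose that the vertices of~$Z_j$ are placed at unit vectors of an oriented $(n-1)$-dimensional Euclidean space so that each ridge~$F$ goes to a congruent simplex~$\bar F$. We call this a \textit{flattening} of~$Z_j$. It defines a map $Z_j\to\bS^{n-2}$, and
\begin{equation}\label{eq_degree}
\sum_{F\subset Z_j}\eta(F)\sign(\det\bar F)\,V_F=\omega_{n-2}\cdot\deg,
\end{equation}
where $\deg$ is the degree of this map. The degree does not change when the vertices are moved so that all~$\det\bar F$ remain non-zero. It vanishes if the two vertices of some pair coincide.

\section{Cross-polytopes with proportional tangents of half dihedral angles}\label{section_chain}

Throughout, $s$ is the parameter of the flex. For $x<y<z$ and $s\notin(x,z)$, we define the angle $\psi(x,y,z)\in[0,\pi/2]$, which is a function of~$s$, by
\begin{equation}\label{eq_psi}
\cos^2\psi(x,y,z)=\frac{(s-x)(z-y)}{(s-y)(z-x)}\,,\qquad
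\sin^2\psi(x,y,z)=\frac{(s-z)(y-x)}{(s-y)(z-x)}\,.
\end{equation}
For $x<y<z<z'$, the product
\begin{equation}\label{eq_const}
\sin\psi(x,y,z)\cos\psi(y,z,z')=\sqrt{\frac{(y-x)(z'-z)}{(z-x)(z'-y)}}
\end{equation}
is independent of~$s$. Put $w(x)=1/(s-x)$. For $s>z$ we have
\begin{equation}\label{eq_tan}
\tan^2\psi(x,y,z)=\frac{w(y)-w(x)}{w(z)-w(y)}\,,\qquad
\frac{d\psi(x,y,z)}{ds}=\frac{\sqrt{(y-x)(z-y)}}{2(s-y)\sqrt{(s-x)(s-z)}}\,.
\end{equation}

\begin{constr}\label{constr}
Choose an orthonormal basis $\be_0,\ldots,\be_n$ of~$\R^{n+1}$, real \textit{nodes} $x_1<\dots<x_n$, and \textit{ends} $\xi,\xi'<x_1$ and $\zeta,\zeta'>x_n$. For $s>\max(\zeta,\zeta')$ and $j=1,\ldots,n$, put
\begin{align*}
\ba_j&=\cos\psi_j\,\be_{j-1}+\sin\psi_j\,\be_j,&&\text{with }x_0=\xi,\ x_{n+1}=\zeta,\\
\bb_j&=\cos\psi_j\,\be_{j-1}-\sin\psi_j\,\be_j,&&\text{with }x_0=\xi',\ x_{n+1}=\zeta',
\end{align*}
where $\psi_j=\psi(x_{j-1},x_j,x_{j+1})$. We call the cross-polytope with these vertices \textit{symmetric} if $\xi=\xi'$ and $\zeta=\zeta'$, and \textit{exotic} if $\xi\ne\xi'$ and $\zeta\ne\zeta'$. The pairs with $2\le j\le n-1$ are called \textit{middle}; they do not depend on the ends.
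\end{constr}

Vertices from non-consecutive pairs are orthogonal. So~\eqref{eq_const} shows that all edge lengths are constant. The first and the last vertex of a facet determine numbers $x_0\in\{\xi,\xi'\}$ and $x_{n+1}\in\{\zeta,\zeta'\}$, which we call the \textit{ends of this facet}.

\begin{lem}\label{lem_angles}
Let $[\bu_1\ldots\bu_n]$ be a facet with ends $x_0,x_{n+1}$, let $F$ be its ridge opposite to~$\bu_j$, and put $w_i=w(x_i)$. The vectors $\bu_1,\ldots,\bu_n$ are linearly independent, and their span contains none of the vectors~$\be_i$. The projections of~$\be_{j-1}$ and~$\be_j$ to~$F^{\bot}$ are positive multiples of orthonormal vectors~$\bm_-$ and~$\bm_+$, and
\begin{equation}\label{eq_proj}
\bu_j^{\bot}=\sqrt{w_j-w_{j-1}}\,\cos\psi_j\left(\frac{\bm_-}{\sqrt{w_j-w_0}}\pm\frac{\bm_+}{\sqrt{w_{n+1}-w_j}}\right).
\end{equation}
Here the sign is plus for $\bu_j=\ba_j$ and minus for $\bu_j=\bb_j$. Thus the polar angle of~$\bu_j^{\bot}$ in the basis $\bm_-,\bm_+$ equals $\pm\psi(x_0,x_j,x_{n+1})$.
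\end{lem}

\begin{proof}
Put $c_i=\sqrt{w_{i+1}-w_i}$. By~\eqref{eq_tan}, $\tan\psi_i=c_{i-1}/c_i$, that is,
$$
\bu_i=c_{i-1}\cos\psi_i\left(\frac{\be_{i-1}}{c_{i-1}}\pm\frac{\be_i}{c_i}\right).
$$
These vectors are linearly independent and are orthogonal to a vector $\sum_{i=0}^n\pm c_i\be_i$, which has no zero coordinates. Split this sum into the part with $i<j$ and the part with $i\ge j$. Both parts are orthogonal to~$F$, and their squared lengths are $w_j-w_0$ and $w_{n+1}-w_j$. Up to signs, the normalized parts are~$\bm_-$ and~$\bm_+$. This gives~\eqref{eq_proj}, and the last assertion follows from~\eqref{eq_tan}.
\end{proof}

\begin{remark}
In the symmetric case, the tangents of the half dihedral angles are, up to sign and inversion,
$$
\tan\psi(\xi,x_j,\zeta)=\lambda_j\sqrt{\frac{s-\zeta}{s-\xi}}\,,\qquad \lambda_j=\sqrt{\frac{x_j-\xi}{\zeta-x_j}}\,.
$$
So these cross-polytopes are of the simplest type in the sense of~\cite{Gai14c}. Their Gram matrices have entries $\pm\lambda_p/\lambda_q$ for $p<q$. For $n=3$, our exotic cross-polytopes are exotic octahedra as described in~\cite[Sect.~2]{Gai25}, whence the name.
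\end{remark}

\begin{cor}\label{cor_nondeg}
For the cross-polytopes of Construction~\ref{constr}, no two adjacent facets lie in one hyperplane, and there are no flat cycles.
\end{cor}

\begin{proof}
By Lemma~\ref{lem_angles}, the polar angle of~$\ba_j^{\bot}$ lies in $(0,\pi/2)$ and that of~$\bb_j^{\bot}$ in $(-\pi/2,0)$. This proves the first assertion. Suppose that a flat cycle contains a ridge~$F$ of~$Z_j$, and let $G$ be a face of~$F$ that also omits the $k$th pair. The cycle contains another ridge $G\cup\{\bu\}$, and $\bu\in\spa F$. As facets are non-degenerate, $\bu$ cannot belong to the $j$th pair. Hence it belongs to the $k$th pair. Then the two facets containing $G\cup\{\ba_j\}$ lie in one hyperplane, a contradiction.
\end{proof}

\section{Volumes of modifications}\label{section_vol}

Given signs~$\eps$, we write the letter~$\sR$ at the $j$th pair if $\eps(\ba_j)=\eps(\bb_j)$, and the letter~$\sL$ otherwise. In a symmetric cross-polytope, the two modified vertices of the pair differ by the sign of the right coordinate (along~$\be_j$) in the first case, and of the left one (along~$\be_{j-1}$) in the second. A word is \textit{monotone} if it has the form $\sL^k\sR^l$ with $k,l\ge0$.

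The next formula is a special case of the computation in~\cite{Gai15a}. We give a proof adapted to our coordinates.

\begin{propos}\label{propos_sym}
For a symmetric cross-polytope~$P$ we have
$$
d\CV(P^{\eps})=\frac{\omega_n}{\pi}\sum_{j=1}^n\delta_j\,d\psi(\xi,x_j,\zeta),
$$
where $\delta_j=\pm1$ if all letters before the $j$th one are~$\sL$ and all letters after it are~$\sR$, and $\delta_j=0$ otherwise.
\end{propos}

\begin{proof}
Fix~$j$. In this proof the sign~$\pm$ may depend on~$j$, but not on the ridge. For a ridge~$F$ of the $j$th equator of~$P^{\eps}$, with vertices~$\bu_i$, put
$$
D(F)=\prod_{i<j}\langle\bu_i,\be_{i-1}\rangle\prod_{i>j}\langle\bu_i,\be_i\rangle.
$$
Then $\det(F,\be_{j-1},\be_j)=\pm D(F)$. So the basis $\bm_-,\bm_+$ of~$F^{\bot}$ has orientation $\pm\sign D(F)$. Replacing a vertex with its antipode does not change polar angles modulo~$\pi$. Hence Lemma~\ref{lem_angles} and~\eqref{eq_angle} give
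$$
d\varphi_F=\pm2\,\eta(F)\sign D(F)\,d\psi(\xi,x_j,\zeta).
$$

Now substitute $s=x_j$ into the formulae for the vertices of the equator. This is legitimate, since $x_j\notin(x_{i-1},x_{i+1})$ for $i\ne j$. By~\eqref{eq_psi}, at this value $\sin\psi_{j-1}=0$ and $\cos\psi_{j+1}=0$, whenever these angles occur. Therefore all the vertices lie in the span of the vectors~$\be_i$ with $i\ne j-1,j$. By~\eqref{eq_const}, we obtain a flattening. The matrix of each~$\bar F$ consists of two triangular blocks. Its diagonal entries are the factors of~$D(F)$, and they have the same signs as for large~$s$. By~\eqref{eq_Schl} and~\eqref{eq_degree}, the contribution of the $j$th equator to~$d\CV$ equals
$$
\pm\frac{2\omega_{n-2}}{n-1}\deg\cdot\, d\psi(\xi,x_j,\zeta)=\pm\frac{\omega_n}{\pi}\deg\cdot\, d\psi(\xi,x_j,\zeta).
$$
To find the degree, shrink all off-diagonal entries to zero. The vertices of the $i$th pair move to $\pm\be_{i-1}$ if $i<j$, and to~$\pm\be_i$ if $i>j$. They become antipodal if the $i$th letter is~$\sL$ in the first case or~$\sR$ in the second, and they coincide otherwise. If all pairs become antipodal, the map is a homeomorphism. If not, its degree is zero.
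\end{proof}

The \textit{word} of a modification of an exotic cross-polytope is the sequence of the $n-2$ letters written at its middle pairs.

\begin{propos}\label{propos_exotic}
For an exotic cross-polytope~$P$ we have
\begin{equation}\label{eq_vol}
\frac{d\CV(P^{\eps})}{ds}=\sum_{x\in\{\xi,\xi'\}}\ \sum_{z\in\{\zeta,\zeta'\}}\frac{\rho_{xz}(s)}{\sqrt{(s-x)(s-z)}}
\end{equation}
with rational functions~$\rho_{xz}$. All four of them are non-zero if the word of~$P^{\eps}$ is monotone, and all four are zero otherwise.
\end{propos}

\begin{proof}
Take $\be_1$ for the apex of the cones; this is possible by Lemma~\ref{lem_angles}. For a vertex~$\bu$ of the first pair of~$P^{\eps}$ and a vertex~$\bu'$ of the last pair, put
$$
f(\bu,\bu')=\sum\eta([\bu_2\ldots\bu_{n-1}])\operatorname{vol}[\be_1\bu\,\bu_2\ldots\bu_{n-1}\bu'],
$$
where the sum is over all choices of middle vertices, and the volumes are oriented. Then $\CV(P^{\eps})$ is the alternating sum of the four values of~$f$.

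Let $r_i$ be the reflection in the hyperplane~$\be_i^{\bot}$. The reflection~$r_0$ fixes~$\be_1$, $\bu'$, and all middle vertices, so $f(r_0\bu,\bu')=-f(\bu,\bu')$. Similarly, $f(\bu,r_n\bu')=-f(\bu,\bu')$. Hence $\pm4f(\bu,\bu')$ is the volume of the cross-polytope with the same middle pairs, with the first pair $\{\bu,r_0\bu\}$, and with the last pair $\{\bu',r_n\bu'\}$. Up to the order of the vertices in these two pairs, this is a modification of the symmetric cross-polytope whose ends $x,z$ are those of~$\bu$ and~$\bu'$. Its first letter is~$\sL$, and its last letter is~$\sR$.

We now apply Proposition~\ref{propos_sym}. If the word of~$P^{\eps}$ is not monotone, then all~$\delta_j$ vanish. If this word is $\sL^k\sR^{n-2-k}$, then
$$
df(\bu,\bu')=\frac{\omega_n}{4\pi}\bigl(\pm\, d\psi(x,x_{k+1},z)\pm d\psi(x,x_{k+2},z)\bigr).
$$
By~\eqref{eq_tan}, this has the required form, and $\rho_{xz}$ has poles at~$x_{k+1}$ and~$x_{k+2}$.
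\end{proof}

The polynomials $(s-x)(s-z)$ with different pairs $x<z$ are distinct modulo squares in~$\R(s)$. Therefore their square roots are linearly independent over~$\R(s)$. We shall use this fact repeatedly.

\begin{cor}\label{cor_affine}
The volume of a modification of an exotic cross-polytope is constant if and only if its word is not monotone. This volume is never a non-constant affine function of the dihedral angle at a ridge of~$Z_2$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem_angles}, such a dihedral angle equals $\pm2\psi(x,x_2,z)$ up to a constant. Its derivative involves only one of the four square roots in~\eqref{eq_vol}.
\end{proof}

For $n=3$ the word has one letter and so is always monotone. This recovers Gaifullin's counterexample. For $n\ge4$ a non-monotone word exists, and we have to combine several cross-polytopes.

\section{The simplest counterexample}\label{section_four}

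For $n=4$ the only non-monotone word is~$\sR\sL$. So a contradiction arises as soon as the third pair of one cross-polytope is the second pair of another.

\begin{theorem}\label{theorem_four}
In~$\bS^4$ there is a non-degenerate flexible polyhedron with $17$ vertices, combinatorially a $3$-sphere, all modifications of which have non-constant volume.
\end{theorem}

\begin{proof}
Let $P$ be the exotic cross-polytope with nodes $1,2,3,4$ and ends $(\xi,\xi',\zeta,\zeta')=(0,-1,6,7)$. Let $P'$, with vertices $\ba_j',\bb_j'$, be the one with nodes $2,3,4,5$ and ends $(0,-2,6,8)$. Consider the ridges $F=[\ba_1\ba_2\ba_4]$ and $F'=[\ba_1'\ba_3'\ba_4']$.

The pairs $(\ba_3,\bb_3)$ and $(\ba_2',\bb_2')$ are defined by the same angle $\psi(2,3,4)$, so they have the same Gram matrix. By~\eqref{eq_proj}, the same is true of their projections to~$F^{\bot}$ and~$F'^{\bot}$. Hence it is also true of their projections to $\spa F$ and~$\spa F'$. The latter projections have constant coordinates in the bases formed by the vertices of~$F$ and~$F'$. Therefore we can move~$P'$ by an isometry depending analytically on~$s$ so that
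$$
\ba_2'=\ba_3=:\ba,\qquad \bb_2'=\bb_3=:\bb,\qquad \spa F'=\spa F=:L,
$$
and so that $F$ and~$F'$ do not move with respect to each other.

Take three generic points $\bp_1,\bp_2,\bp_3\in L\cap\bS^4$ rigidly attached to~$F$. Let $O_1$ be an octahedron with opposite faces~$F$ and~$[\bp_1\bp_2\bp_3]$, and let $O_2$ be an octahedron with opposite faces $[\bp_1\bp_2\bp_3]$ and~$F'$. Let $S$ be the connected sum of the equator~$Z_3$ of~$P$, the octahedra~$O_1$ and~$O_2$, and the equator~$Z_2$ of~$P'$, taken along these three triangles. It is a $2$-sphere with $15$ vertices. The required polyhedron is the suspension $\{\ba,\bb\}*S$. Its edge lengths are constant, because $\ba$ and~$\bb$ have constant scalar products with all points of~$L$ attached to~$F$.

For any signs~$\eps$, its volume is the sum, with suitable signs, of the volumes of the modifications of~$P$, $P'$, and the two suspensions $\{\ba,\bb\}*O_i$. In these two suspensions only the angles at the ridges lying in~$L$ vary, and they equal $\pm2\psi(0,3,6)$ up to constants. So, by~\eqref{eq_Schl}, they contribute a constant multiple of $\psi(0,3,6)$ plus a constant. If the letter at the pair $\{\ba,\bb\}$ is~$\sR$, then the word of~$P^{\eps}$ is monotone. In this case the derivative of the total volume contains $1/\sqrt{(s+1)(s-7)}$ with a non-zero coefficient. If the letter is~$\sL$, then the word of~$P'^{\eps}$ is monotone, and the same holds for $1/\sqrt{(s+2)(s-8)}$. In both cases the volume is non-constant.

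It remains to exclude flat cycles, which it suffices to do for one value of~$s$. Suppose that a flat cycle contains a vertex~$\bp_i$. Some ridge of the cycle does not contain~$\bp_i$, but its span does. By genericity, this span is~$L$. By Corollary~\ref{cor_nondeg}, the only vertices in~$L$ are those of~$O_1$ and~$O_2$. The ridges on these vertices form an annulus, which carries no $2$-cycle. Thus a flat cycle consists of ridges of~$P$ and~$P'$. As $P$ and~$P'$ have no common edges, it contains a flat cycle of one of them, contrary to Corollary~\ref{cor_nondeg}.
\end{proof}

\section{Counterexamples in all dimensions}\label{section_main}

\begin{theorem}[Main Theorem]\label{theorem_main}
For every $n\ge4$ there exist a closed connected oriented combinatorial $(n-1)$-manifold~$K$ and a real analytic flex~$P(s)$ of a non-degenerate polyhedron of combinatorial type~$K$ in~$\bS^n$ with the following property. For any signs~$\eps$, the volume of~$P^{\eps}(s)$ is non-constant on every interval of values of~$s$. In particular, the Modified Bellows Conjecture is false in~$\bS^n$.
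\end{theorem}

Fix an orthonormal basis $\be_0,\ldots,\be_n$. A \textit{slot} is a tuple $(i,i';x,y,z)$, where $i$ and~$i'$ are distinct elements of $\{1,\ldots,n-1\}$, and $x<y<z$ are positive integers. To a slot we assign the two moving points
\begin{equation}\label{eq_slot}
\cos\psi(x,y,z)\,\be_i\pm\sin\psi(x,y,z)\,\be_{i'}.
\end{equation}
A \textit{chain} consists of a permutation $(i_1,\ldots,i_{n-1})$ of $\{1,\ldots,n-1\}$ and positive integers $x_1<\dots<x_n$. The slots of this chain are
$$
(i_{j-1},i_j;x_{j-1},x_j,x_{j+1}),\qquad j=2,\ldots,n-1.
$$
If a letter~$\sL$ or~$\sR$ is written at every slot, then each chain acquires a word of length $n-2$.

We need two lemmas. Their proofs are given in Section~\ref{section_exist}.

\begin{lem}\label{lem_family}
For $n\ge4$ there is a finite family~$\CF$ of chains such that
\begin{enumerate}
\item any two chains of~$\CF$ have at most one common slot;
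\item for any assignment of letters to the slots, some chain of~$\CF$ has a monotone word;
\item $\CF$ cannot be split into two non-empty subfamilies without common slots.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem_connector}
Let $\Delta$ and~$\Delta'$ be oriented $(n-1)$-simplices in~$\bS^n$ that move rigidly and analytically for $s$ near~$s_0$. Suppose that, as abstract simplices, they have exactly one common vertex~$\bv$. Then there is a polyhedron~$M(s,u)$ with constant edge lengths, which depends analytically on~$s$ and on an auxiliary vector parameter~$u$ near~$(s_0,0)$, such that
\begin{enumerate}
\item $M$ is a combinatorial sphere, $\Delta$ and~$\Delta'$ are facets of~$M$ with the given orientations, and every face contained in neither of them has a vertex outside $\Delta\cup\Delta'$;
\item $M$ is a connected sum of rigid cross-polytopes and exotic ones, and the exotic summands have no vertices except~$\bv$ in common with each other or with $\Delta\cup\Delta'$;
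\item every face that is not contained in~$\Delta$, in~$\Delta'$, or in an exotic summand has a \textit{free} vertex, where the positions of the free vertices at $(s_0,0)$ may be chosen generically;
\item for any signs~$\eps$, if\/ $\CV(M^{\eps}(s,u))$ does not depend on~$u$, then it is constant.
\end{enumerate}
\end{lem}

We call $M$ a \textit{connector} at~$\bv$.

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
\textit{Step 1: the cross-polytopes.} For each chain $C\in\CF$, let $P_C$ be the exotic cross-polytope with the basis $\be_0,\be_{i_1},\ldots,\be_{i_{n-1}},\be_n$ and the nodes $x_1,\ldots,x_n$. We choose the ends so that no number is an end of two different cross-polytopes, and we take $s_0$ greater than all the ends. The middle pairs of~$P_C$ are the points~\eqref{eq_slot} assigned to the slots of~$C$. Whenever two chains have a common slot, we identify the corresponding vertices. By Lemma~\ref{lem_family}(1), two cross-polytopes then share at most two vertices, and these are not joined by an edge. So the union of all~$P_C$ is a simplicial complex in which different cross-polytopes have no common edges.

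Any signs~$\eps$ determine a letter at each slot of~$\CF$. By Lemma~\ref{lem_family}(2), some~$P_C^{\eps}$ has a monotone word. The square roots that appear in~\eqref{eq_vol} for different chains are all different. Therefore, by Proposition~\ref{propos_exotic},
\begin{equation}\label{eq_W0}
\sum_{C\in\CF}\CV(P_C^{\eps}(s))\quad\text{is non-constant for every }\eps.
\end{equation}

\textit{Step 2: the manifold.} For each vertex~$\bv$ that belongs to several cross-polytopes~$P_C$, list these cross-polytopes in some order. For any two consecutive ones, choose facets~$\Delta$ and~$\Delta'$ in them that contain~$\bv$. A given~$P_C$ has to supply at most $4(n-2)$ facets, while each of its vertices lies in $2^{n-1}\ge4(n-2)$ facets. Hence all the chosen facets may be taken distinct. Note that $\Delta$ and~$\Delta'$ have only the vertex~$\bv$ in common. Attach along them a connector at~$\bv$, oriented so that these two facets cancel, and delete their interiors. Each connector has its own new vertices and its own auxiliary parameter.

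By Lemma~\ref{lem_connector}(1), the result is an oriented simplicial complex~$K$. Before the connectors were attached, the link of each vertex was a disjoint union of spheres. A connector at~$\bv$ replaces two components of the link of~$\bv$ by their connected sum with a sphere. For any other vertex of $\Delta\cup\Delta'$, it replaces one component of the link by its connected sum with a sphere. The components of the link of~$\bv$ are joined along a path. So all links in~$K$ are combinatorial spheres, and $K$ is a closed manifold. It is connected by Lemma~\ref{lem_family}(3).

\textit{Step 3: non-degeneracy.} Consider the polyhedron at $s=s_0$, with all auxiliary parameters equal to zero. A flat cycle cannot contain a free vertex. Indeed, this vertex would lie in the span of a ridge not containing it, which is excluded by genericity. So a flat cycle consists of ridges of exotic cross-polytopes. No two of these cross-polytopes share an edge. Since $n\ge4$, they share no $(n-3)$-face either. Hence the ridges of the cycle that lie in one cross-polytope form a cycle themselves. This contradicts Corollary~\ref{cor_nondeg}. Thus the polyhedron is non-degenerate, and it remains so for nearby values of the parameters.

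\textit{Step 4: the flex.} Let $u$ be the vector of all auxiliary parameters, and let $W^{\eps}(s,u)$ be the volume of the modification with signs~$\eps$. It is the sum of~\eqref{eq_W0} and the volumes of the modified connectors. Suppose that $W^{\eps}$ is constant. Then the volume of each connector is independent of its own auxiliary parameter. So it is constant by Lemma~\ref{lem_connector}(4), which contradicts~\eqref{eq_W0}.

Thus the functions~$W^{\eps}$ are non-constant and analytic near~$(s_0,0)$, and there are finitely many of them. For each one, take the lowest non-zero homogeneous term of positive degree in its Taylor series. Choose a vector $(1,\gamma)$ at which none of these terms vanishes, and put $u=(s-s_0)\gamma$. Along this line every~$W^{\eps}$ is a non-constant analytic function of~$s$. This is the required flex.
\end{proof}

\section{Existence of families of chains and of connectors}\label{section_exist}

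\subsection{Families of chains: Proof of Lemma~\ref{lem_family}}
Besides Ramsey's theorem~\cite{Ram30}, we use the following theorem of Raynaud~\cite{Ray73}.

\begin{theorem}[Raynaud]\label{theorem_Raynaud}
Suppose that each ordered pair of distinct elements of a finite set is coloured in one of two colours. Then there is a directed Hamiltonian cycle that is either monochromatic or the union of two monochromatic directed paths.
\end{theorem}

\begin{lem}\label{lem_Ramsey}
There is a number~$N_0$ such that, for any assignment of letters to the slots, every set of $N_0$ positive integers contains the nodes of a chain with a monotone word.
\end{lem}

\begin{proof}
Colour a triple $x<y<z$ by the list of the letters written at the slots $(i,i';x,y,z)$ for all~$i,i'$. There are $2^{(n-1)(n-2)}$ colours. By Ramsey's theorem, a sufficiently large set contains $n$ numbers $x_1<\dots<x_n$ all of whose triples have the same colour. On these numbers the letter of a slot depends only on the ordered pair~$(i,i')$. Apply Theorem~\ref{theorem_Raynaud} to this colouring of the ordered pairs in $\{1,\ldots,n-1\}$. Traverse the cycle starting from the beginning of the $\sL$-path (or anywhere, if the cycle is monochromatic), and omit the last arc. The resulting permutation $(i_1,\ldots,i_{n-1})$ gives a chain with a monotone word.
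\end{proof}

Property~(1) is achieved by the deletion method, as in~\cite{Erd59} and~\cite{RoRu95}. Let $1/\delta$ be the number of chains with nodes in a given $N_0$-element set. Take a large~$N$, and consider chains with nodes in $\{1,\ldots,N\}$. A uniformly random chain is obtained by choosing a random $N_0$-element subset and then a random chain in it. So, for any assignment of letters, it has a monotone word with probability at least~$\delta$.

Choose $T=8n^2N^3/\delta$ random chains independently. Fix an assignment of letters. By Chernoff's inequality, the probability that at most $\delta T/2$ of the chosen chains have monotone words does not exceed $e^{-\delta T/8}=e^{-n^2N^3}$. There are at most $n^2N^3$ slots, and hence at most $2^{n^2N^3}$ assignments. Therefore, with probability tending to~$1$ as $N\to\infty$, every assignment makes more than $\delta T/2=4n^2N^3$ of the chosen chains monotone.

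Different slots of a chain have different triples of nodes. So two chains with two common slots have at least four common nodes. For two independent chains this happens with probability $O(N^{-4})$. The expected number of such pairs among the chosen chains is thus $O(T^2N^{-4})=O(N^2)$. With probability at least~$1/2$, their number is at most twice its expectation.

For large~$N$, both events occur for some choice of the chains. Delete one chain from each pair with two common slots. Since only $O(N^2)$ chains are deleted, the remaining family has properties~(1) and~(2). Let $\CF$ be a minimal subfamily with property~(2). If $\CF$ splits into two non-empty parts without common slots, then each part admits an assignment with no monotone words, and so does~$\CF$. This proves~(3).\qed

\subsection{Connectors: Proof of Lemma~\ref{lem_connector}}
Write $\Delta(s)=g(s)\Delta(s_0)$ and $\Delta'(s)=g'(s)\Delta'(s_0)$, where $g$ and~$g'$ are analytic curves in~$SO(n+1)$ equal to the identity at~$s_0$. The curve $g^{-1}g'$ lies in the stabilizer~$SO(n)$ of the point~$\bv(s_0)$. Let $E_1,\ldots,E_r$, $r=\binom n2$, be the standard basis of the Lie algebra of this stabilizer. Each $\exp(\theta E_k)$ is the rotation through the angle~$\theta$ around a subspace of codimension~$2$ containing~$\bv(s_0)$. By the inverse function theorem, there are analytic functions~$\theta_k(s)$ vanishing at~$s_0$ such that
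$$
g(s)^{-1}g'(s)=\prod_{k=1}^r\exp(\theta_k(s)E_k)=\prod_{k=1}^r\exp\bigl((\theta_k(s)+u_k)E_k\bigr)\exp(-u_kE_k)
$$
for any $u=(u_1,\ldots,u_r)$. Denote the $2r$ factors on the right by $\exp(\vartheta_lA_l)$, $l=1,\ldots,2r$. Put $g_0=g$ and $g_l=g_{l-1}\exp(\vartheta_lA_l)$, so that $g_{2r}=g'$.

\textit{Hinges.} Take any exotic cross-polytope and a ridge~$F$ of its second equator. By Lemma~\ref{lem_angles} and~\eqref{eq_tan}, the dihedral angle at~$F$ has non-zero derivative. So its increment~$\vartheta$ can serve as a local parameter of the flex. Let $\tau$ and~$\tau'$ be the facets containing~$F$. Place a copy~$Y_l(\vartheta)$ of this flex so that $\tau$ is fixed, one vertex of~$F$ is~$\bv(s_0)$, and $\tau'(\vartheta)=\exp(\vartheta A_l)\tau'(0)$. In the cross-polytope $g_{l-1}Y_l(\vartheta_l)$, denote these two facets by~$\tau_l$ and~$\tau_l'$. Both contain~$\bv$. The facet~$\tau_l$ moves with~$g_{l-1}$, and the facet~$\tau_l'$ moves with~$g_l$.

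\textit{Rigid parts.} Put $\tau_0'=\Delta$ and $\tau_{2r+1}=\Delta'$. For $l=0,\ldots,2r$, the simplices $\tau_l'=[\bv\bp_1\ldots\bp_{n-1}]$ and $\tau_{l+1}=[\bv\bq_1\ldots\bq_{n-1}]$ both move with~$g_l$. Choose generic points $\bv',\bv'',\bw_1,\ldots,\bw_{n-1}$ that move with~$g_l$; these are the free vertices. Join the two simplices by two rigid cross-polytopes. The first has the pairs $\{\bv,\bv'\}$ and $\{\bp_i,\bw_i\}$, and the second has the pairs $\{\bv,\bv''\}$ and $\{\bw_i,\bq_i\}$. They have the common facet $[\bv\bw_1\ldots\bw_{n-1}]$.

Let $M$ be the connected sum of all these cross-polytopes, taken in their natural order along the common facets. We orient~$M$ so that $\Delta$ has the given orientation. Interchanging $\bq_1$ and~$\bq_2$ in the last summand, if necessary, we ensure the same for~$\Delta'$. Properties (1)--(3) follow from the construction.

To prove~(4), fix signs~$\eps$. The rigid summands have constant volumes. Hence
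$$
\CV(M^{\eps}(s,u))=\mathrm{const}+\sum_{k=1}^r\Bigl(f_k(\theta_k(s)+u_k)+\tilde f_k(-u_k)\Bigr),
$$
where $f_k$ and~$\tilde f_k$ are the volumes of the modified exotic summands as functions of~$\vartheta$. If this expression does not depend on~$u$, then $f_k'(\theta_k(s)+u_k)=\tilde f_k'(-u_k)$ for each~$k$. Differentiating in~$s$, we see that either $\theta_k$ is constant or $f_k$ is affine. In the latter case $f_k$ is constant by Corollary~\ref{cor_affine}. In both cases the $k$th term does not depend on~$s$.\qed

\section{Volumes of arbitrary flexible cross-polytopes}\label{section_cross}

We first recall the description of flexible cross-polytopes in~\cite[Sects.~2,~3]{Gai14c}. Keep the facet $[\ba_1\ldots\ba_n]$ fixed, and let $\bm$ be its unit normal. Let $\bn_p$ be the unit vector in the span of this facet that is orthogonal to all~$\ba_q$, $q\ne p$, and has $\langle\bn_p,\ba_p\rangle>0$. Let $t_p$ be the tangent of half the dihedral angle at the ridge opposite to~$\ba_p$. Then
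\begin{equation}\label{eq_wing}
\bb_p=\bb_p^0+\frac{2h_pt_p}{1+t_p^2}\,(\bm-t_p\bn_p)
\end{equation}
with a constant vector~$\bb_p^0$ and a constant $h_p\ne0$. A flex is \textit{irreducible} if the point $(t_1,\ldots,t_n)$ moves along an irreducible algebraic curve. It is \textit{essential} if no dihedral angle is identically~$0$ or~$\pi$; in this case no~$t_p$ is constant. Let $\Sigma$ be the compact Riemann surface of this curve. The following is a consequence of Theorem~6.3 and Corollary~3.4 in~\cite{Gai14c}.

\begin{theorem}[Gaifullin]\label{theorem_G}
Consider an irreducible essential flex with $n\ge4$ such that no two of the functions~$t_p$ are directly or inversely proportional. After each~$t_p$ is replaced with a suitable constant multiple of~$t_p^{\pm1}$, the complex curve is parametrized either by $t_p=\dn(u-\sigma_p)$, with a modulus $k\ne0,\pm1$ and complex phases~$\sigma_p$, or by $t_p=x+\mu_p/x$, with complex constants~$\mu_p$.
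\end{theorem}

\begin{theorem}\label{theorem_cross}
For $n\ge4$, every irreducible essential flex of a cross-polytope in~$\bS^n$ has a modification with constant volume.
\end{theorem}

Put $d_p=\langle\ba_p,\bb_p\rangle$. By~\eqref{eq_wing}, $d_p$ is a non-constant linear fractional function of~$t_p^2$. The poles of~$d_p$ on~$\Sigma$ are the points where $t_p=\pm i$. At such a point $\bb_p$ has a pole of the same order, and its leading coefficient is proportional to one of the isotropic vectors $\bN=\bn_p\pm i\bm$. Two vertices~$\bb_p$ and~$\bb_q$ have no common poles. Indeed, $\langle\bb_p,\bb_q\rangle$ is constant, so at a common pole the leading coefficients would be orthogonal. This would give $\langle\bn_p,\bn_q\rangle=\pm1$, which is impossible.

Fix a generic real position~$P_0$ of the cross-polytope, and put
$$
y_q=\frac1{d_q-d_q(P_0)}\,,\qquad \eps_q=\eps(\ba_q)\,\eps(\bb_q).
$$
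At a zero of~$y_p$, all other functions~$y_q$ are finite and non-zero. We say that a zero~$\nu$ of~$y_p$ \textit{forbids} the vector $(\eps_1,\ldots,\eps_n)$ if $\eps_qy_q(\nu)<0$ for all $q\ne p$.

\begin{lem}\label{lem_forbid}
At a zero of~$y_p$ the values of all~$y_q$ are real. If the vector $(\eps_1,\ldots,\eps_n)$ is not forbidden by any zero of any~$y_p$, then $\CV(P^{\eps})$ is constant.
\end{lem}

\begin{proof}
A modification is again a flexible cross-polytope, and it has $\eps_qy_q$ in place of~$y_q$. So we may assume that all signs are positive.

Let $F$ be a ridge of~$Z_p$. Then $\cos\varphi_F$ is a non-constant affine function of~$d_p$. By~\eqref{eq_angle},
\begin{equation}\label{eq_tanphi}
\tan\varphi_F=\pm\frac{\eta(F)\det(F,\ba_p,\bb_p)}{\sqrt{G_F}\,(d_p-A_F)}\,,
\end{equation}
where $G_F$ is the Gram determinant of the vertices of~$F$, the number~$A_F$ is a constant, and the sign does not depend on~$F$. Hence $Q_F=e^{i\varphi_F}$ is a meromorphic function on~$\Sigma$. It has zeros and poles only at the poles of~$d_p$. At a pole~$\nu$ of~$d_p$ of order~$k$, we have $\tan\varphi_F(\nu)=\pm i$ and $\ord_{\nu}Q_F=\pm k$, with the same sign in both equalities.

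At the point~$\nu$, all vertices of~$Z_p$ are finite. They have constant scalar products with~$\bb_p$, so they are orthogonal to~$\bN$. We have $\bN^{\bot}=(U\otimes\C)\oplus\C\bN$, where $U=\spa(\ba_q:q\ne p)$. The projection $\bu\mapsto\bar\bu$ to the first summand preserves scalar products and fixes each~$\ba_q$, $q\ne p$. The vectors~$\bar\bb_q$ are real. Indeed, the component of~$\bar\bb_q$ in the span of the vectors~$\ba_l$, $l\ne p,q$, is determined by the edge lengths. So it is real and has length less than~$1$. The remaining component is a multiple of a real unit vector, and its square is positive. Thus we obtain a flattening of~$Z_p$, and the numbers $d_q(\nu)=\langle\ba_q,\bar\bb_q\rangle$ are real.

Passing to the limit in~\eqref{eq_tanphi}, we obtain
$$
\tan\varphi_F(\nu)=\pm\frac{\eta(F)\det(\bar F,\ba_p,\bN)}{\sqrt{G_F}\,\langle\ba_p,\bN\rangle}=\kappa\,\eta(F)\sign(\det\bar F),
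$$
where $\kappa$ does not depend on~$F$. Hence, by~\eqref{eq_degree},
\begin{equation}\label{eq_res}
\sum_FV_F\ord_{\nu}Q_F=\pm k\,\omega_{n-2}\cdot\deg.
\end{equation}
Here the sum may be taken over all ridges, since the ridges outside~$Z_p$ contribute nothing.

By assumption, $d_q(\nu)>d_q(P_0)$ for some $q\ne p$. Let $G$ be any $(n-3)$-face that omits the $p$th and the $q$th pairs. The projections of~$\ba_q$ and~$\bb_q$ to~$\spa G$ are determined by the edge lengths. Let $A$ be the scalar product of these projections, and let $B$ be the product of the lengths of the orthogonal components. Then $d_q(P_0)\ge A-B$. In the flattening the orthogonal components are collinear, so $d_q(\nu)=A\pm B$. Therefore $d_q(\nu)=A+B$, that is, $\ba_q$ and~$\bar\bb_q$ lie on the same side of~$\spa\bar G$. This holds for every~$G$. So we can move~$\bar\bb_q$ to~$\ba_q$ along a shortest arc with all~$\det\bar F$ remaining non-zero. Consequently, the degree is zero.

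Thus~\eqref{eq_res} vanishes at every~$\nu$. The function $\sum_FV_F\log|Q_F|$ is then harmonic on the whole of~$\Sigma$, and hence constant. It follows that $\sum_FV_F\,dQ_F/Q_F=0$. By~\eqref{eq_Schl}, the volume is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_cross}]
We must find a vector of signs that is not forbidden.

\textbf{Case 1.} Some $t_p$ and~$t_q$ are directly or inversely proportional. Then $y_q$ is a real linear fractional function of~$y_p$. These two functions have a common pole at~$P_0$ and no common zeros. Hence $y_q=cy_p+c'$ with non-zero real $c$ and~$c'$. This line misses one of the four closed quadrants, say $\{\eps_py_p\le0,\ \eps_qy_q\le0\}$. No vector with these values of~$\eps_p$ and~$\eps_q$ is forbidden.

\textbf{Case 2.} No two of the functions~$t_p$ are directly or inversely proportional. By Theorem~\ref{theorem_G}, each~$y_p$ is a linear fractional function of $\dn^2(u-\sigma_p)$ or of $(x+\mu_p/x)^2$. In the first case the~$y_p$ are elliptic functions of order~$2$ with a common lattice of periods. In the second case they are rational functions of~$x^2$ of degree at most~$2$. Let $\Gamma$ be the normalization of the real algebraic curve traced out by $(y_1,\ldots,y_n)$. In both cases each~$y_p$ has degree at most~$2$ on~$\Gamma$.

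Mark on the real locus of~$\Gamma$ all poles and all simple zeros of the functions~$y_p$. The point~$P_0$ is a common pole, so there are at most $n+1$ marked poles. Let $l$ be the number of indices~$p$ such that $y_p$ has either a double zero or two complex conjugate zeros. Then there are at most $2(n-l)$ marked zeros. The real components that carry marked points are cut into at most $n+1+2(n-l)$ arcs. On each arc the vector $(\sign y_1,\ldots,\sign y_n)$ is constant.

A marked zero forbids two vectors, namely the negatives of the sign vectors of the two adjacent arcs. Each of the $l$ exceptional indices forbids two vectors, because the values of the~$y_q$ at conjugate zeros are real and hence equal. In total, at most $3n+1$ vectors are forbidden. Since $3n+1<2^n$ for $n\ge4$, some vector is not forbidden.
\end{proof}

\section{Conclusion}\label{section_concl}

Together with~\cite{Gai25}, Theorem~\ref{theorem_main} shows that the Modified Bellows Conjecture is false for every $n\ge3$. A restriction to hemispheres does not save it. Indeed, each modification of a counterexample is again a counterexample, and one of the modifications lies in an open hemisphere for all~$s$ close to~$s_0$.

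Our polyhedra are self-intersecting, and the manifolds in Theorem~\ref{theorem_main} are very large because Ramsey's theorem is used. Moreover, every cycle formed by the cross-polytopes~$P_C$ and the connectors adds a handle. We have obtained a counterexample of spherical topology only for $n=4$. This leaves two questions.

\begin{problem}
For $n\ge5$, is there a counterexample to the Modified Bellows Conjecture in~$\bS^n$ that is combinatorially a sphere? What is the least number of vertices of a counterexample for $n\ge4$?
\end{problem}

\begin{problem}
For $n\ge4$, is there an embedded flexible polyhedron in~$\bS^n$ all of whose modifications have non-constant volume?
\end{problem}

\end{document}
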